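\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\ssm{\smallsetminus}
\DeclareMathOperator{\ECL}{ECL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{GGL conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\title[An elementary proof of Demailly's criterion]
{An elementary proof of Demailly's criterion for the Green-Griffiths-Lang conjecture}
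\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Green-Griffiths-Lang conjecture, the entire curves of a projective variety of general type all lie in one proper algebraic subset. Demailly proved this for directed varieties that are strongly of general type, using his existence theorem for jet differentials and hence holomorphic Morse inequalities. We give a short self-contained proof, singular directed structures included. The required jet differentials are obtained by comparing two elementary bounds for a Hilbert series. No curvature, higher cohomology or probabilistic estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give an elementary proof of Demailly's partial solution [Dem15] of the following conjecture of Green-Griffiths [GG79] and Lang [Lan86]. An \emph{entire curve} always means a non constant holomorphic map defined on $\bC$.

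\begin{conjecture}
In a complex projective variety of general type, the union of all entire curves is not Zariski dense.
\end{conjecture}

A proof for surfaces has recently been announced by Guo, Hou and Xie [GHX26]; the problem is open in higher dimensions. Demailly's result concerns \emph{directed manifolds} $(X,V)$, where $X$ is a connected projective manifold and $V\subset T_X$ is a closed irreducible algebraic subset whose fibers are vector spaces. The \emph{entire curve locus} $\ECL(X,V)$ is the Zariski closure of the union of all entire curves tangent to $V$. To such a pair is attached its Semple tower
\[
\cdots\to(X_k,V_k)\to\cdots\to(X_1,V_1)\to(X_0,V_0)=(X,V),\qquad X_k=P(V_{k-1}).
\]
Each stage carries a tautological line bundle $\cO_{X_k}(1)$ and a union $\Delta_k$ of vertical divisors. An irreducible subvariety $Z\subset X_k$ inherits a directed structure $W$, with a canonical sheaf $K_W$ that takes the singularities of $W$ into account. These notions are recalled in Section~1.

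\begin{definition}\label{def}
The pair $(Z,W)$ is of general type modulo $X_k\to X$ if $W=0$, or if $K_W\otimes\cO_{X_k}(p)$ is big on some nonsingular model of $Z$ for some $p\in\bQ_+$. The pair $(X,V)$ is strongly of general type if it is of general type, and if $(Z,W)$ is of general type modulo $X_k\to X$ whenever $Z\subsetneq X_k$ is irreducible, projects onto $X$ and is not contained in $\Delta_k$.
\end{definition}

In [Dem15, Def.~3.1], only the subvarieties of the last vertical divisor $D_k\subset\Delta_k$ are exempted. Our hypothesis is thus weaker (see Remark~\ref{vertical}), and the following statement contains the main result [Dem15, Theorem~0.15].

\begin{theorem}[Demailly]\label{main}
If $(X,V)$ is strongly of general type, then $\ECL(X,V)\subsetneq X$.
\end{theorem}

The proof in [Dem15], also presented in [Dem18], is an induction in which every step calls on the existence theorem for jet differentials of [Dem11]. Almost all the difficulty lies in that theorem. Its proof computes the curvature of Finsler metrics on jet bundles, estimates the resulting integrals by a probabilistic method, and applies singular holomorphic Morse inequalities. Surfaces had been treated earlier in [GG79], and hypersurfaces by Merker [Mer15]. The closest work to ours is that of Cadorel [Cad19, Cad26], who gave an algebraic proof of the existence theorem for $V=T_X$. He develops Morse inequalities for stratified varieties and retains the probabilistic estimate. Note that even for $V=T_X$, the proof of Theorem~\ref{main} requires jet differentials on the pairs $(Z,W)$, which are singular in general.

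We replace this machinery by a count of dimensions. The functions on the space of $k$-jets of the affine cone over a directed manifold form a ring, graded by a degree and a weight, and we need an element of negative degree. Let $r$ be the rank of the directed structure on the cone. In going from order $k-1$ to order $k$, we adjoin $r+1$ general linear forms in the $k$-th derivative. To leading order they satisfy a single linear relation, given by Cramer's rule, and the canonical sheaf appears through its coefficients. This bounds the Hilbert series from below (Lemma~\ref{lower}). An embedding in a polynomial ring bounds it from above (Lemma~\ref{upper}). If there were no negative degrees, the two bounds would force the harmonic series to converge (Theorem~\ref{existence}). Theorem~\ref{main} then follows from one application of this result, at a stage of the Semple tower where the rank has stabilized. The method does not give the asymptotic cohomology estimates of [Dem11], but these are not needed.

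Besides basic algebraic geometry, we use only resolution of singularities and Nevanlinna's lemma on the logarithmic derivative. To our knowledge the Hilbert series argument is new, but several ingredients are borrowed. The role of the harmonic series is known from [GG79], [Mer15] and [Dem11]. Jets in homogeneous coordinates are used by Etesse [Ete23], and jets of affine cones serve in [DGG26] to construct rational curves. Lemma~\ref{lower} is a variant of Castelnuovo's base point free pencil trick. Proposition~\ref{vanishing} adapts the usual proof of the fundamental vanishing theorem ([GG79], [SY97], [Dem97]). The choice of an element of least weight made there is a known device for obtaining invariance under reparametrization, cf.\ [Dem11, Cor.~3.4] and [GHX26]. Finally, Section~4 shortens the descent on the rank of [Dem15], in the spirit of Kolchin's dimension polynomial [Kol73].

\section{Canonical sheaves and Semple jet bundles}

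We recall the definitions of [Dem95] and [Dem15]. Let $(X,V)$ be a directed manifold. Outside an algebraic set $\Sing(V)$ of codimension $\ge2$, $V$ is a subbundle of $T_X$, say of rank $s$. The line bundle $\det V^*$ extends to an invertible sheaf $\cL_V$ on $X$, and the restriction morphism $\Omega^s_X\to\cL_V$ has image $\cL_V\otimes\cJ_V$ for some ideal sheaf $\cJ_V$. The \emph{canonical sheaf} is $K_V=\cL_V\otimes\overline{\cJ}_V$, the bar denoting integral closure. Let $\mu:\widehat X\to X$ be a log resolution of $\cJ_V$ that is an isomorphism over $X\ssm\Sing(V)$. One says that $K_V$ is big if the line bundle
\[
\mu^*K_V:=\mu^*\cL_V\otimes(\cJ_V\cdot\cO_{\widehat X})
\]
is big, and likewise for twists of $K_V$ by $\bQ$-line bundles. The pair $(X,V)$ is \emph{of general type} if the canonical sheaf is big on some nonsingular model. Here a nonsingular model is a projective manifold with a birational morphism to the given variety; the directed structure is transported generically and then closed up.

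When $V$ is a subbundle, $\pi:X_k=P(V_{k-1})\to X_{k-1}$ is the bundle of lines of $V_{k-1}$, and
\begin{equation}\label{semple}
V_k=(d\pi)^{-1}\cO_{X_k}(-1)\subset T_{X_k},\qquad
\cO_{X_k}(-1)\subset\pi^*V_{k-1}\subset\pi^*T_{X_{k-1}}.
\end{equation}
All the $V_k$ have the same rank. The set $\Delta_k\subset X_k$ is the union of the inverse images of the divisors $D_j=P(T_{X_{j-1}/X_{j-2}})\subset X_j$, $2\le j\le k$. For $V=T_X$ we get the absolute tower $X^a_k$, which is nonsingular. For arbitrary $V$, the construction is made over $X\ssm\Sing(V)$ and closures are taken in the absolute tower. We put $\cO_{X_0}(1)=\cO_X$. (One may also allow $X$ to be singular. It suffices to include $\Sing(X)$ in $\Sing(V)$ and to use the absolute tower of an ambient projective space.)

If $Z\subset X_k$ is irreducible, $T_Z\cap V_k$ is a subbundle of $T_Z$ on a dense Zariski open set $Z'\subset Z_{\rm reg}$. Its closure $W$ is the \emph{induced directed structure}.

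A non constant holomorphic curve $f$ tangent to $V$ and not contained in $\Sing(V)$ has holomorphic lifts $f_{[k]}$ to $X_k$, tangent to $V_k$. They are determined by $f_{[0]}=f$ and by $f_{[k]}=(f_{[k-1]},[f'_{[k-1]}])$ outside the zeros of $f'$. Since $f'_{[k]}$ projects to $f'$, we have
\begin{equation}\label{regular}
f'(t)\ne0\quad\Longrightarrow\quad f'_{[k]}(t)\ne0\ \text{ and }\ f_{[k]}(t)\notin\Delta_k\quad\text{for all }k.
\end{equation}

\section{Jets of the affine cone and associated Hilbert series}

In this section and the next, $(Y,W)$ is a directed manifold with a fixed embedding $Y\subset\bP^N$. We set
\[
n=\dim Y,\qquad s=\rank W\ge1,\qquad r=s+1,\qquad Y'=Y\ssm\Sing(W).
\]
Let $\mu:\widehat Y\to Y$ be a log resolution of $\cJ_W$ as above, so that $Y'$ is also an open subset of $\widehat Y$. Put $K=\mu^*K_W$ and $A=\mu^*\cO_Y(1)$. Line bundles on $\widehat Y$ are written additively, and keep their names after being pulled back.

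Let $C\subset\bC^{N+1}\ssm\{0\}$ be the punctured cone over $Y$. For $x\in C$ with $y=[x]\in Y'$, let $E_y\subset T_{C,x}\subset\bC^{N+1}$ be the inverse image of $W_y$. This subspace has dimension $r$, contains $x$, and depends only on $y$.

\begin{lemma}\label{gauss}
$E$ extends to a subbundle of $\widehat Y\times\bC^{N+1}$, and $\det E^*=K+rA$. In particular, $K+rA$ is globally generated.
\end{lemma}

\begin{proof}
On $Y'$, the Euler sequence $0\to\cO(-1)\to E\to W\otimes\cO(-1)\to0$ identifies $\det E^*$ with $\det W^*\otimes\cO(r)$. The Pl\"ucker coordinates of $E$ become the restrictions to $W$ of the twisted forms
\[
\sum_{j=0}^s(-1)^jz_{i_j}\,dz_{i_0}\wedge\cdots\wedge\widehat{dz_{i_j}}\wedge\cdots\wedge dz_{i_s},
\]
which generate $\Omega^s_{\bP^N}\otimes\cO(r)$. So the Pl\"ucker coordinates generate $\cL_W\otimes\cJ_W\otimes\cO(r)$ on $Y$, and hence the line bundle $K+rA$ on $\widehat Y$. They therefore extend $y\mapsto E_y$ to a morphism from $\widehat Y$ to the Grassmannian, with $\det E^*=K+rA$.
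\end{proof}

Call a germ $F:(\bC,0)\to C$ \emph{admissible} if $[F]$ lies in $Y'$ and is tangent to $W$, that is, $F'\in E_{[F]}$. Let $J'_k$ be the set of $k$-jets
\[
j_kF=(y,x_0,\ldots,x_k)=\big([F(0)],F(0),\ldots,F^{(k)}(0)\big)
\]
of admissible germs. It can be parametrized as follows. The sections of $\cO_Y^{N+1}$ with values in $E$ over $Y'$ form a coherent sheaf. Fix $e\ge1$ such that its twist by $\cO(e+1)$ is globally generated. The global sections of this twist are vector fields on $C$, given by maps $C\to\bC^{N+1}$ that are homogeneous of degree $e+1$. Near any given point of $Y'$, some $r$ of them, say $v_1,\ldots,v_r$, form a frame of $E$. There the admissible germs are exactly the solutions of the equations
\begin{equation}\label{ode}
F'(t)=\sum_{i=1}^rc_i(t)\,v_i(F(t)),\qquad c_i(t)=\sum_{j\ge1}c_{ij}\frac{t^{j-1}}{(j-1)!},
\end{equation}
with arbitrary holomorphic germs $c_i$. For any initial point $x_0\in C$, differentiating \eqref{ode} gives
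\begin{equation}\label{triangular}
x_j=\sum_{i=1}^rc_{ij}\,v_i(x_0)+\big(\text{polynomial in the $c_{il}$, $l<j$}\big),
\end{equation}
where the coefficients of the polynomial are regular functions of $x_0\in C$. It follows that $J'_k\to J'_{k-1}$ is an affine bundle, in whose fibers \emph{$x_k$ runs over a translate of $E_y$}. Thus $J'_k$ is smooth and irreducible of dimension $n+1+kr$.

Let $J_k$ be the normalization of the closure of $J'_k$ in $\widehat Y\times C\times(\bC^{N+1})^k$. It coincides with $J'_k$ over $Y'$. We have dominant morphisms $J_k\to J_{k-1}$, and $J_0=\widehat Y\times_YC$ is the complement of the zero section in the line bundle $-A$. The substitutions $F(t)\mapsto\alpha F(\tau t)$ define an action of $(\bC^*)^2$ on $J_k$ over $\widehat Y$, under which $x_j\mapsto\alpha\tau^jx_j$.

\begin{definition}
For a line bundle $L$ on $\widehat Y$ and $a,m\in\bZ$, let $R_k(L)_{a,m}$ be the space of algebraic sections $P$ of $L$ over $J_k$ such that $P((\alpha,\tau)\cdot\xi)=\alpha^a\tau^mP(\xi)$. We call $a$ the degree and $m$ the weight of $P$. The Hilbert series of $R_k(L)=\bigoplus R_k(L)_{a,m}$ is
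\[
H_k(L)=H_k(L;u,q)=\sum_{a,m}\dim R_k(L)_{a,m}\,u^aq^m\in[0,+\infty],\qquad 0<u,q<1.
\]
\end{definition}

We have $R_{k-1}(L)\subset R_k(L)$. Since $J_k$ is irreducible, multiplication by a non zero section is injective, whence
\begin{equation}\label{mult}
R_k(L')_{a,m}\ne0\quad\Longrightarrow\quad u^aq^mH_k(L-L')\le H_k(L).
\end{equation}
For $k=0$ only the weight $0$ occurs, and $R_0(L)_{a,0}=H^0(\widehat Y,L+aA)$. As the Hilbert polynomial of $Y$ has degree $n$, we get
\begin{equation}\label{hilbert}
h(u):=H_0(\cO)\sim\deg(Y)\,(1-u)^{-n-1}\qquad\text{when }u\to1.
\end{equation}

\begin{lemma}[upper bound]\label{upper}
The ring $R_k(\cO)$ has no negative weights, and for $q<u^e$,
\[
H_k(\cO;u,q)\le h(u)\prod_{j=1}^k(1-u^{-e}q^j)^{-r}.
\]
\end{lemma}

\begin{proof}
Fix one choice of $v_1,\ldots,v_r$. Formula \eqref{triangular} defines a dominant morphism from $J_0\times\bC^{kr}$ to the closure of $J'_k$. It lifts to $J_k$ because its source is smooth. Replacing $F(t)$ by $\alpha F(\tau t)$ in \eqref{ode} replaces $c_{ij}$ by $\alpha^{-e}\tau^jc_{ij}$. Hence $R_k(\cO)$ is a bigraded subring of $R_0(\cO)[c_{ij}]_{i\le r,\,j\le k}$, where $c_{ij}$ has bidegree $(-e,j)$. The right hand side is the Hilbert series of this polynomial ring.
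\end{proof}

The next inequality is the main point of the paper.

\begin{lemma}[lower bound]\label{lower}
For every line bundle $L$ on $\widehat Y$ and every $k\ge1$,
\[
H_{k-1}(L)\le(1-uq^k)^{r+1}H_k(L)+u^{r+1}q^kH_{k-1}(L-K).
\]
\end{lemma}

\begin{proof}
Given a linear map $\lambda=(\lambda_0,\ldots,\lambda_r):\bC^{N+1}\to\bC^{r+1}$, consider the minors
\[
\sigma_i=(-1)^i(\lambda_0\wedge\cdots\wedge\widehat{\lambda_i}\wedge\cdots\wedge\lambda_r)_{|E}\in H^0(\widehat Y,K+rA)=R_0(K)_{r,0}.
\]
They all vanish at $y$ exactly when $\lambda$ is not injective on $E_y$. For fixed $y$ this is a condition of codimension $2$ on $\lambda$, since the $(r+1)\times r$ matrices of rank $<r$ have codimension $2$. The pairs $(\xi,\lambda)$ with $\xi\in J_{k-1}$ and all $\sigma_i(\xi)=0$ therefore form a set of codimension $2$. We choose $\lambda$ general, so that the common zeros of the $\sigma_i$ in $J_{k-1}$ have codimension $\ge2$.

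Let $T=(T_0,\ldots,T_r)$ be indeterminates of bidegree $(1,k)$, and put $S=\sum\sigma_iT_i$. This form has values in $K$ and bidegree $(r+1,k)$. At a general point $y$, Cramer's rule says that $\lambda(E_y)$ is the hyperplane $\{S=0\}$ of $\bC^{r+1}$. Consider the bigraded map
\[
R_{k-1}(L)[T]\longrightarrow R_k(L),\qquad T_i\longmapsto\lambda_i(x_k).
\]
Let $Q\ne0$ be an element of bidegree $(a,m)$ in its kernel, and let $Q^+$ be the homogeneous part of $Q$ of highest degree in $T$. Over a general point of $J_{k-1}$, the vector $x_k$ runs over a translate of $E_y$. Hence $Q$ vanishes on a translate of $\{S=0\}$, and $Q^+$ vanishes on $\{S=0\}$ itself.

On the open set $\{\sigma_i\ne0\}$ of $J_{k-1}$, divide $Q^+$ by $S$ as a polynomial in $T_i$. The remainder vanishes at general points, so it is zero. The quotients agree on overlaps, and their coefficients are sections of $L-K$ defined outside a set of codimension $\ge2$. These extend to $J_{k-1}$, which is normal. Therefore
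\[
Q^+/S\in R_{k-1}(L-K)[T]_{a-r-1,\,m-k}.
\]
If we filter the kernel by the degree in $T$, the rule $Q\mapsto Q^+/S$ embeds the associated graded space into this last space. Consequently
\[
\dim R_{k-1}(L)[T]_{a,m}\le\dim R_k(L)_{a,m}+\dim R_{k-1}(L-K)[T]_{a-r-1,\,m-k}.
\]
Now multiply by $u^aq^m$ and sum. Adjoining $T$ divides a Hilbert series by $(1-uq^k)^{r+1}$, and the lemma follows.
\end{proof}

\section{Existence and vanishing of jet differentials of negative degree}

If $K$ is big, Kodaira's lemma gives a non zero section of $dK-A$ for some $d\ge1$, that is, an element of $R_0(dK)_{-1,0}$. To allow for the twist in Definition~\ref{def}, we work under a weaker assumption.

\begin{theorem}\label{existence}
Assume that $R_1(dK)_{-1,w}\ne0$ for some integers $d\ge1$, $w\ge0$. Then $R_k(\cO)$ contains a non zero element of negative degree for some $k\ge1$.
\end{theorem}

\begin{proof}
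Suppose not. Put $\beta=w+rd$ and evaluate all series at $u=q^\beta$. As there are no negative degrees, $H_k(\cO;u,q)$ increases with $u$. We may thus enlarge $u$ to $q^{1/(2e)}$ before applying Lemma~\ref{upper}, which gives
\begin{equation}\label{up}
H_k(\cO)\le h(q^{1/(2e)})\prod_{j=1}^k(1-q^{j-1/2})^{-r}<+\infty.
\end{equation}
Set
\[
M_k=\sup_{b=0,1,2,\ldots}q^{-rb}H_k(-bK).
\]
For $k\ge1$, the hypothesis and \eqref{mult} give $q^{-rd}H_k(-(b+d)K)\le H_k(-bK)$, because $u^{-1}q^w=q^{-rd}$. The supremum can therefore be restricted to $b<d$. Moreover $R_0(bK)_{rb,0}\ne0$ by Lemma~\ref{gauss}, so \eqref{mult} also gives $u^{rb}H_k(-bK)\le H_k(\cO)$. Hence
\begin{equation}\label{sandwich}
h(u)\le M_0\le M_k\le(uq)^{-rd}H_k(\cO)<+\infty\qquad(k\ge1).
\end{equation}
Apply Lemma~\ref{lower} to $L=-bK$, multiply by $q^{-rb}$ and take the supremum over $b$. We find $M_{k-1}\le(1-uq^k)^{r+1}M_k+u^{r+1}q^{k+r}M_{k-1}$, that is,
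\[
\frac{M_k}{M_{k-1}}\ge\frac{1-q^{k+r+(r+1)\beta}}{(1-q^{k+\beta})^{r+1}}.
\]
The product of these inequalities, combined with \eqref{up} and \eqref{sandwich}, yields
\[
\prod_{j=1}^k\frac{(1-q^{j+r+(r+1)\beta})\,(1-q^{j-1/2})^r}{(1-q^{j+\beta})^{r+1}}
\le q^{-rd(\beta+1)}\,\frac{h(q^{1/(2e)})}{h(q^\beta)}.
\]
Keep $k$ fixed and let $q\to1$. By \eqref{hilbert}, we obtain
\begin{equation}\label{product}
\prod_{j=1}^k\frac{\big(j+r+(r+1)\beta\big)\big(j-\frac12\big)^r}{(j+\beta)^{r+1}}\le(2e\beta)^{n+1}.
\end{equation}
The right hand side does not depend on $k$. The $j$-th factor on the left is positive and equal to $1+\frac r{2j}+O(j^{-2})$, so the product tends to $+\infty$ with $k$. This is a contradiction.
\end{proof}

\begin{remark}
The proof is effective: any $k$ for which \eqref{product} fails will do. For a smooth hypersurface of degree $\delta$ in $\bP^r$ and $W=T_Y$, Lemma~\ref{lower} produces the factors $(1-u^\delta q^k)/(1-uq^k)^{r+1}$. These are the factors one would get if the jet schemes of the full affine cone were complete intersections. The argument is in this respect related to Musta\c t\u a's study [Mus01] of the irreducibility of jet schemes.
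\end{remark}

We now prove the vanishing theorem in our setting. We use the lemma on the logarithmic derivative in the following form [Hay64, Theorem~3.1]. If $\gamma$ is a non constant meromorphic function on $\bC$ with characteristic $T(\rho,\gamma)$ and $j\ge1$, then the mean of $\log^+|\gamma^{(j)}/\gamma|$ on $|t|=\rho$ is $o(T(\rho,\gamma))$ as $\rho\to\infty$ outside a set of finite measure.

\begin{proposition}\label{vanishing}
Let $a>0$, and let $P\in R_k(\cO)_{-a,m}$ be non zero, with $m$ minimal for the given $k$ and $a$. Let $F:\bC\to C$ be a holomorphic map such that $[F]$ is non constant, tangent to $W$ and not contained in $\Sing(W)$. Then $P(j_kF(t))=0$ whenever $[F(t)]\in Y'$.
\end{proposition}

\begin{proof}
Multiplication by $\varphi(t)=1+z_1t+\cdots+z_kt^k$ preserves admissible germs. By the Leibniz rule it acts algebraically on $J'_k$ and on its closure, hence on $J_k$. Expand $P(\varphi\cdot\xi)=\sum_Iz^IP_I(\xi)$. The substitution $t\mapsto\tau t$ multiplies $z_j$ by $\tau^j$, so $P_I$ has degree $-a$ and weight $m-\sum jI_j$. By minimality, $P_I=0$ for $I\ne0$. Thus, for every admissible germ $G$ and every invertible holomorphic germ $\varphi$,
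\begin{equation}\label{gauge}
P(j_k(\varphi G))=\varphi(0)^{-a}P(j_kG).
\end{equation}
Next, the subset of $J_k$ where $|x_0|=1$ and all $|x_j|\le1$ is compact, since normalization is a finite map. So $P$ is bounded there. Any point of $J_k$ is brought into this subset by $\alpha=|x_0|^{-1}$, $\tau=|x_0|/\max_j|x_j|$. It follows that
\begin{equation}\label{bound}
|P|\,|x_0|^a\le c\,\max_{0\le j\le k}\big(|x_j|/|x_0|\big)^m\quad\text{on }J_k
\end{equation}
for some constant $c$.

The function $\psi(t)=P(j_kF(t))$ is holomorphic outside a discrete set and locally bounded on $\bC$ by \eqref{bound}, hence entire. We may assume that the coordinate $F_0$ is not identically zero. Put $G=F/F_0$. Outside a discrete set, \eqref{gauge} and \eqref{bound} give
\[
\log|\psi|+a\log|F|=\log\big(|P(j_kG)|\,|G|^a\big)\le m\sum_{i,j}\log^+\big|G_i^{(j)}/G_i\big|+O(1),
\]
where $1\le j\le k$ and $G_i$ runs over the non constant coordinates of $G$. Let $T(\rho)$ be the mean of $\log|F|$ on $|t|=\rho$. By Jensen's formula $T(\rho,G_i)\le T(\rho)+O(1)$, and in particular $T(\rho)\to+\infty$. If $\psi\not\equiv0$, the mean of $\log|\psi|$ on $|t|=\rho$ is bounded below for $\rho\ge1$. Taking means then gives $a\,T(\rho)\le o(T(\rho))$ outside a set of finite measure, which is absurd.
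\end{proof}

\section{Strong general type implies algebraic degeneracy}

We return to a directed manifold $(X,V)$ and prove a slightly more precise form of Theorem~\ref{main}.

\begin{theorem}\label{precise}
Let $Z_0$ be an irreducible component of $\ECL(X,V)$ not contained in $\Sing(V)$. Then there are $k\ge0$ and an irreducible subvariety $Z\subset X_k$, projecting onto $Z_0$ and not contained in $\Delta_k$, whose induced directed structure is not of general type modulo $X_k\to X$. Moreover $Z\ne X_k$ if $k\ge1$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $Z$.} Let $\cF$ be the set of entire curves tangent to $V$ and not contained in $\Sing(V)$. Let $\Sigma_j\subset X_j$ be the Zariski closure of $\bigcup_{f\in\cF}f_{[j]}(\bC)$. Then $Z_0$ is a component of $\Sigma_0$, and $\Sigma_{j+1}$ projects onto $\Sigma_j$. Choose inductively a component $Z_{j+1}$ of $\Sigma_{j+1}$ projecting onto $Z_j$. Every curve $f_{[j]}(\bC)$ lies in some component of $\Sigma_j$, so those lying in $Z_j$ are Zariski dense in $Z_j$. Since $\cF$ is stable under translations of the variable, the set
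\[
\Gamma_j=\big\{f_{[j]}(0)\;;\ f\in\cF,\ f_{[j]}(\bC)\subset Z_j,\ f'(0)\ne0\big\}
\]
is Zariski dense in $Z_j$. In particular $Z_j\not\subset\Delta_j$, by \eqref{regular}.

Let $W_j$ be the induced structure on $Z_j$, and put $n_j=\dim Z_j$, $s_j=\rank W_j$. A point of $\Gamma_{j+1}$ lying over $Z'_j$ belongs to $P(W_{j|Z'_j})$. Hence $s_j\ge1$ and $n_{j+1}\le n_j+s_j-1$. On the other hand, at a general point, the differential of $Z_{j+1}\to Z_j$ has a kernel of dimension $n_{j+1}-n_j$, and it maps $W_{j+1}$ into a line by \eqref{semple}. Thus
\[
s_{j+1}\le n_{j+1}-n_j+1\le s_j.
\]
Let $k$ be the first index at which $s_j$ takes its least value $s\ge1$, and put $Z=Z_k$. Then
\begin{equation}\label{dimension}
n_{k+\ell}=n_k+\ell(s-1)\qquad\text{for all }\ell\ge0.
\end{equation}
If $k\ge1$, we have $s<s_0\le\rank V$, so $Z\ne X_k$. Suppose that $(Z,W_k)$ is of general type modulo $X_k\to X$. We shall contradict \eqref{dimension}.

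\smallskip
\emph{Step 2: a differential equation on $Z$.} Let $\nu:(Y,W)\to(Z,W_k)$ be a nonsingular model as in Definition~\ref{def}, and use the notation of Section~2 for $(Y,W)$. Let $Y''\subset Y'$ be a dense Zariski open set that $\nu$ maps isomorphically onto an open subset of $Z'$ lying over $X\ssm\Sing(V)$. Denote by $\Lambda$ the pull-back of $\cO_{X_k}(1)$ to $\widehat Y$. Some $K+p\Lambda$ is big, so Kodaira's lemma provides integers $d\ge1$, $w\ge0$ and a non zero section
\[
\eta\in H^0(\widehat Y,dK+w\Lambda-A)=R_0(dK+w\Lambda)_{-1,0}.
\]
If $k=0$, then $\Lambda$ is trivial and $\eta\in R_1(dK)_{-1,0}$.

If $k\ge1$, let $\varpi$ be the composite morphism $C\to Y\to Z\to X^a_{k-1}$. Then $\omega=d\varpi_{x_0}(x_1)$ is a section over $J_1$ of the pull-back of $T_{X^a_{k-1}}$, of bidegree $(0,1)$. By \eqref{semple} it takes values in the subbundle $-\Lambda$ over $Y''$, hence everywhere. It is not zero: at a point of $\Gamma_k\cap\nu(Y'')$, the vector $f'_{[k]}(0)\in W_k$ projects to $f'_{[k-1]}(0)\ne0$. Thus $\eta\,\omega^w$ is a non zero element of $R_1(dK)_{-1,w}$.

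In both cases Theorem~\ref{existence} applies. Since weights are non negative, we obtain an order $\ell\ge1$ and a non zero $P\in R_\ell(\cO)$ satisfying the hypothesis of Proposition~\ref{vanishing}.

\smallskip
\emph{Step 3: count of dimensions.} Let $U\subset J'_\ell$ be the open set of jets over $Y''$ with $x_0\wedge x_1\ne0$. For $j_\ell F\in U$, the germ $\nu\circ[F]$ is an immersion tangent to $V_k$. Lifting it $\ell$ times defines a morphism
\[
\kappa:U\to X_{k+\ell},\qquad j_\ell F\mapsto(\nu\circ[F])_{[\ell]}(0).
\]
This morphism is invariant under the group of transformations
\[
F\mapsto\varphi\cdot(F\circ\chi),\qquad\varphi(0)\ne0,\quad\chi(0)=0,\quad\chi'(0)\ne0,
\]
with $\varphi$ and $\chi$ taken modulo $t^{\ell+1}$. As $[F]$ is an immersion, the $\ell$-jet of $\varphi\cdot(F\circ\chi)$ determines that of $\chi$, and then that of $\varphi$. So all orbits in $U$ have dimension $2\ell+1$.

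Let $B\subset U$ be the set of jets at $0$ of holomorphic maps $F:\bC\to C$ with $[F]$ tangent to $W$. It is a union of orbits, because $\chi$ can be represented by a polynomial and $\varphi$ by the exponential of a polynomial. Its Zariski closure $\overline B$ in $U$ is then also a union of orbits. By Proposition~\ref{vanishing}, $P$ vanishes on $B$, whence $\dim\overline B<\dim J_\ell=n_k+1+\ell(s+1)$. Therefore
\[
\dim\overline{\kappa(B)}\le\dim\overline B-(2\ell+1)<n_k+\ell(s-1).
\]
However, $\kappa(B)$ contains every point $f_{[k+\ell]}(0)$ of $\Gamma_{k+\ell}$ lying over $\nu(Y'')$. Indeed, the curve $f_{[k]}:\bC\to Z$ meets $\nu(Y'')$, so it lifts to an entire curve in $Y$ tangent to $W$. This curve lifts in turn to $C$, since line bundles on $\bC$ are trivial. As those points are Zariski dense in $Z_{k+\ell}$, we get $n_{k+\ell}<n_k+\ell(s-1)$, contrary to \eqref{dimension}.
\end{proof}

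\begin{proof}[Proof of Theorem~\ref{main}]
If $\ECL(X,V)=X$, apply Theorem~\ref{precise} to $Z_0=X$. If $k=0$, then $(X,V)$ is not of general type. If $k\ge1$, then $Z\subsetneq X_k$ violates the other condition of Definition~\ref{def}. In neither case is $(X,V)$ strongly of general type.
\end{proof}

\begin{remark}
Assume that $(X,V)$ is algebraically jet-hyperbolic, meaning that every irreducible $Z\subset X_k$ with $k\ge0$ and $Z\not\subset\Delta_k$ is of general type modulo $X_k\to X$. Theorem~\ref{precise} then gives $\ECL(X,V)\subset\Sing(V)$. When $V$ is a subbundle, for instance $V=T_X$, we recover the hyperbolicity criterion [Dem15, Theorem~4.2].
\end{remark}

\begin{remark}\label{vertical}
Here is the reason for using $\Delta_k$ rather than $D_k$ in Definition~\ref{def}. Let $\rank V\ge2$, and let $Z\subset X_3$ be the subvariety swept out by the second lifts of the lines in the general fibers of $X_1\to X$. Then $Z$ projects onto $X$ and lies in $\Delta_3$, but not in $D_3$. Its induced structure $W$ has rank $1$ and is tangent to the lifted lines. On a general such line, both $K_W$ and $\cO_{X_3}(1)$ have degree $-2$, so $(Z,W)$ is not of general type modulo $X_3\to X$. Read literally with $D_k$, the condition could therefore hold only in rank $\le1$. The version with $\Delta_k$, which matches [Dem15, Def.~4.1], avoids this, and the proof above covers both readings.
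\end{remark}

\end{document}
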